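\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\PT}{\mathsf{PT}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sZ}{\mathsf{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[The elliptic transformation law via a spherical twist]{The elliptic transformation law for stable pairs via a spherical twist}
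\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oberdieck and Shen proved the elliptic transformation law for the
Pandharipande--Thomas series of an elliptic Calabi--Yau 3-fold in reduced base
classes. We give a short proof. Their involution of the derived category is written
as a twist and is applied to the two kinds of pairs attached to slope zero, whose
defining conditions it exchanges. The argument needs neither the relative Jacobian,
nor the Fourier--Mukai theory of singular cubics, nor the value of any invariant in a
fiber class. It also applies to fibrations with reducible fibers or without a section.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}
According to a conjecture of Huang, Katz and Klemm \cite{HKK}, the curve counts of an
elliptic Calabi--Yau 3-fold over a fixed class in the base are the coefficients of a
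Jacobi form. For reduced classes, Oberdieck and Shen \cite{OS} established one of the
two required symmetries, the elliptic transformation law.

Their proof combines an involution of the derived category with the wall-crossing
formula for objects of rank one. We keep these two ingredients and show that most of
the remaining work can be avoided. The general wall-crossing formula, which makes no
reference to a fibration, is quoted as Theorem~\ref{thm:wc}. Beyond it we use only
standard facts on duality, stable sheaves and moduli spaces.

\subsection{Stable pairs}
Throughout, $X$ is a non-singular complex projective threefold with
$\omega_X\cong\CO_X$ and $H^1(X,\CO_X)=0$. The moduli space $P_n(X,\beta)$ of
\cite{PT} parametrizes maps $\CO_X\to A$ with finite cokernel, where $A$ is a pure
$1$-dimensional sheaf with $\chi(A)=n$ and support class $\beta\in H_2(X,\BZ)$. We
write $\sP_{n,\beta}$ for its Euler characteristic weighted by the Behrend function
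\cite{B}.

\subsection{Elliptic transformation law}
Let $\pi:X\to S$ be a flat morphism onto a non-singular projective surface, and let
$F\in H_2(X,\BZ)$ be the class of a fiber. The arithmetic genus $h$ of a class
$H\in\Pic(S)$ is given by $2h-2=H\cdot(H+K_S)$. An effective class $H$ is
\emph{reduced} if every way of writing it as a sum of effective classes has only
primitive summands.

Suppose first that the fibers of $\pi$ are integral curves of arithmetic genus $1$
and that there is a section $\iota:S\to X$. Put
\[
\PT_H(q,t)=\sum_{d\geq0}\sum_{n\in\BZ}\sP_{n,\,\iota_*H+dF}\,q^nt^d .
\]
Our goal is the following result, which is \cite[Theorem 1]{OS}.

\begin{thm}[Oberdieck--Shen]\label{thm:main}
If $H$ is reduced of arithmetic genus $h$, then as generating series
\[
\frac{\PT_H(q^{-1}t,t)}{\PT_0(q^{-1}t,t)}
=q^{2(h-1)}t^{-(h-1)}\,\frac{\PT_H(q,t)}{\PT_0(q,t)} .
\]
\end{thm}

\subsection{General fibrations}
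The section and the integrality of the fibers serve only to define the variable $t$.
From now on we assume just that $\pi$ is flat and that its fibers $X_s$ satisfy
\begin{equation}\label{eq:hyp}
H^0(X_s,\CO_{X_s})=\BC\qquad\text{for all }s\in S .
\end{equation}
Let $\sP=\sum_{n,\beta}\sP_{n,\beta}\,q^nv^\beta$. For a series of this kind, a
subscript $[H]$ selects the terms with $\pi_*\beta=H$. Define numbers
$\sZ_{n,\beta}$ by
\[
\frac{\sP_{[H]}}{\sP_{[0]}}
=\sum_{\pi_*\beta=H}\ \sum_{n\in\BZ}\sZ_{n,\beta}\,q^nv^\beta ,
\]
and for $\pi_*\beta=H$ consider the involution
\begin{equation}\label{eq:tilde}
(n,\beta)\longmapsto(\tilde n,\tilde\beta)=\big(-n-2h+2,\ \beta+(n+h-1)F\big).
\end{equation}

\begin{thm}\label{thm:general}
If $H$ is effective and every divisor in $|H|$ is reduced, then
$\sZ_{n,\beta}=\sZ_{\tilde n,\tilde\beta}$.
\end{thm}

Theorem~\ref{thm:main} is a special case, see Section~\ref{sec:overview}.

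\subsection{Idea of the proof}
Let $\Theta(E)$ be the cone of the counit $\pi^*R\pi_*E\to E$. The involution of
\cite{OS} can be written as
\[
\Phi_H(E)=\Theta\big(E^\vee\otimes\pi^*\CO_S(-H-K_S)\big).
\]
Instead of applying it to stable pairs, we first allow as cokernels all sheaves on
fibers with slopes $>0$, or with slopes $\geq0$. This gives two kinds of pairs, with
invariants $\sP^{>0}_{n,\beta}$ and $\sP^{\geq0}_{n,\beta}$. Passing from $\sP$ to
$\sP^{>0}$ costs a factor which cancels in $\sP_{[H]}/\sP_{[0]}$, so we never compute
it. The proof is then the chain
\[
\sP^{>0}_{n,\beta}
\ \overset{\Phi_H}{=}\
\sP^{\geq0}_{\tilde n,\tilde\beta}
\ \overset{\text{wall}}{=}\
\sP^{>0}_{\tilde n,\tilde\beta}.
\]
The second equality holds because the sheaves on the wall have $\chi=0$.

For the first, consider complexes which are ideal sheaves away from finitely many
fibers. Among them, the two kinds of pairs are singled out by the vanishing of maps to
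and from complexes on fibers, and $\Phi_H$ exchanges these conditions. So $\Phi_H(E)$
has to be computed only after discarding finitely many fibers of our choice. There $E$
is the ideal sheaf of a non-singular curve which $\pi$ embeds in $S$. This last point
is the only use of reducedness.

\subsection{Earlier work}
The functor $\Phi_H$ and the plan of combining it with a wall-crossing along the
fibers are due to Oberdieck and Shen. The use of the sequence \eqref{eq:W} below, the
fact that $\Phi_H$ fixes the ideal sheaf of a section over a curve, and the exchange of
conditions on subobjects with conditions on quotients also come from
\cite[Sections 3.4, 3.5, 5.4]{OS}. No statement of \cite{OS} is assumed here. The
following parts of that proof are no longer needed:
\begin{enumerate}
\item[(i)] the compactified Jacobian, its Poincar\'e sheaf, and the equivalence of
Bridgeland and Maciocia \cite{BM};
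\item[(ii)] the preservation of semistability by Fourier--Mukai transforms on singular
cubics \cite{BK};
\item[(iii)] Toda's evaluation \cite{T12} of $\PT_0$ and of the generalized
Donaldson--Thomas invariants of fiber classes;
\item[(iv)] the five-step analysis of transforms of arbitrary curves, with its
auxiliary lemmas, in \cite[Sections 3.2--3.4]{OS}.
\end{enumerate}

Pairs with cokernel of positive slope were studied by Oberdieck and Schimpf
\cite{OSc}. They are relatives of the pairs of Bryan and Steinberg \cite{BS} and of
Toda's $L$-invariants \cite{T16}. The functor $\Theta$ is a family version \cite{Ho}
of the spherical twist of Seidel and Thomas \cite{ST}. Its invertibility is known, and
we include a direct proof. In physics it is the relative conifold transformation, which
is used in \cite{Sch,CKS,PS} to explain the Jacobi property for fibrations with
reducible fibers or without a section. We do not know of an earlier mathematical proof
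of Theorem~\ref{thm:general} in those cases.

\subsection{Plan of the paper}
Section~\ref{sec:fibers} treats $\Theta$ and its action on sheaves on fibers.
Section~\ref{sec:pairs} defines the two kinds of pairs and compares their invariants.
Section~\ref{sec:phi} shows that $\Phi_H$ exchanges them and proves the theorems.

\subsection{Conventions}
Complexes are objects of $D^b\Coh(X)$. We write $h^i(E)$ for the cohomology sheaves
and $\BD(E)=E^\vee$ for the derived dual. The category of sheaves of dimension $\leq1$
is $\Coh^{\leq1}(X)$. If $a\in K(X)$ is a combination of such sheaves, its
\emph{class} is $(\chi(a),-c_2(a))\in\BZ\oplus H_2(X,\BZ)$. The class is additive, and
for a sheaf its second entry is the class of the support cycle
\cite[Section 15.3]{Fu}. Series in $q,v$ are taken in the ring where $\beta$ is
effective or zero and $n$ is bounded below for each $\beta$.

\section{Genus one fibered Calabi--Yau threefolds}\label{sec:fibers}

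\subsection{The fibers}
Each $X_s$ is a local complete intersection curve with trivial normal bundle, so
$\omega_{X_s}\cong\CO_{X_s}$. By \eqref{eq:hyp} and Serre duality,
$H^1(X_s,\CO_{X_s})=\BC$. By base change and Grothendieck duality, the unit and the
trace identify $\pi_*\CO_X$ with $\CO_S$ and $R^1\pi_*\CO_X$ with $\omega_S$. They
therefore form an exact triangle
\begin{equation}\label{eq:trace}
\CO_S\xrightarrow{\ \eta\ }R\pi_*\CO_X\xrightarrow{\ \mathrm{tr}\ }\omega_S[-1].
\end{equation}
Moreover $H^1(S,\CO_S)\subset H^1(X,\CO_X)=0$, so homologous divisors on $S$ are
linearly equivalent.

\subsection{The twist}
Let $\CI_\Delta$ be the ideal sheaf of the diagonal in $X\times_SX$, and let $\Theta$
be the Fourier--Mukai functor with kernel $\CI_\Delta[1]$. By flat base change there
is a functorial exact triangle
\begin{equation}\label{eq:twist}
\pi^*R\pi_*E\longrightarrow E\longrightarrow\Theta(E)
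\end{equation}
whose first map is the counit. The functor $\Theta$ commutes with restriction over
open subsets of $S$ and with tensoring by complexes from $S$. From \eqref{eq:trace} we
get $\Theta(\CO_X)\cong\pi^*\omega_S$, and hence
\begin{equation}\label{eq:pullback}
\Theta(\pi^*V)\cong\pi^*(V\otimes\omega_S),\qquad V\in D^b\Coh(S).
\end{equation}

\begin{lemma}\label{lem:inv}
We have $(\Theta\BD)^2\cong\mathrm{id}$. In particular $\Theta$ is an equivalence. The
isomorphism $(\Theta\BD)^2E\cong E$ also holds for complexes on $\pi^{-1}(U)$ with
$U\subset S$ open.
\end{lemma}

\begin{proof}
Put $V=(R\pi_*E^\vee)^\vee$ and $G=\Theta(E^\vee)^\vee$. Dualizing \eqref{eq:twist}
for $E^\vee$ gives an exact triangle
\[
E\xrightarrow{\ c\ }\pi^*V\xrightarrow{\ \delta\ }G[1].
\]
Push it forward, and tensor \eqref{eq:trace} with $V$. We obtain two exact triangles
with the same middle term:
\[
R\pi_*E\xrightarrow{\ c_*\ }R\pi_*\pi^*V\xrightarrow{\ \delta_*\ }R\pi_*G[1],
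\qquad
V\xrightarrow{\ \eta\ }R\pi_*\pi^*V\xrightarrow{\ \mathrm{tr}\ }V\otimes\omega_S[-1].
\]
The map $\mathrm{tr}\circ c_*$ is induced by the pairing
$R\pi_*E\otimes R\pi_*E^\vee\to R\pi_*\CO_X\to\omega_S[-1]$, so it is an isomorphism
by Grothendieck duality. By the octahedral axiom $\delta_*\circ\eta$ has the same
cone, so it is an isomorphism too. This map is the adjoint of $\delta$. Hence $\delta$
is isomorphic to the counit of $G[1]$, and taking cones gives $\Theta(G)\cong E$. The
argument is valid over any open $U\subset S$.

By Grothendieck duality $\BD\Theta\BD$ is a Fourier--Mukai functor, and therefore so
is $(\Theta\BD)^2$. The latter fixes every skyscraper sheaf $\BC_x$. Its kernel is
thus a flat family of these sheaves \cite[Lemma 3.31]{Hu}, that is, a line bundle on
the diagonal. The line bundle is trivial since $\CO_X$ is fixed.
\end{proof}

\subsection{Sheaves on fibers}
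Fix a polarization on $X$. The slope of a non-zero $A\in\Coh^{\leq1}(X)$ is
$\chi(A)/\deg(A)$. The sheaves $\BC_x$ count as stable of slope $\infty$.

Let $\CC$ be the category of sheaves supported on finitely many fibers. We write
$\CC_\infty$, $\CC_{>0}$, $\CC_{\geq0}$, $\CC_0$, $\CC_{\leq0}$, $\CC_{<0}$ for the
subcategories in which all Harder--Narasimhan slopes are as indicated. Each is
generated under extensions by its stable sheaves. A stable sheaf in $\CC$ has only
scalar endomorphisms, so it is an $\CO_{X_s}$-module for some $s$.

\begin{lemma}\label{lem:stable}
The sheaves $\CO_{X_s}$ are stable of slope $0$. For a stable $A\in\CC$:
\begin{enumerate}
\item if $\chi(A)>0$ then $H^1(A)=0$, and if $\chi(A)<0$ then $H^0(A)=0$;
\item if $\chi(A)=0$ then $\Theta(A)\cong A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a sheaf $A$ on $X_s$ we have
\[
H^0(A)=\Hom(\CO_{X_s},A),\qquad H^1(A)^*=\Hom(A,\CO_{X_s}).
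\]
If $\emptyset\neq Y\subsetneq X_s$ is a closed subscheme, then
$\Hom(\CO_Y,\CO_{X_s})=0$ by \eqref{eq:hyp}. Hence $\chi(\CO_Y)>0=\chi(\CO_{X_s})$, so
$\CO_{X_s}$ is stable. Part (1) follows by comparing slopes.

Let $\chi(A)=0$. If $H^0(A)=0$, then $R\pi_*A=0$ and \eqref{eq:twist} gives (2).
Otherwise stability forces $A\cong\CO_{X_s}=\pi^*\BC_s$, and \eqref{eq:pullback}
gives (2).
\end{proof}

In particular, $\pi^*$ sends sheaves of finite length to $\CC_0$. Among the complexes
whose cohomology sheaves lie in $\CC$, define
\begin{align*}
\cD_+&=\{G : h^i(G)=0\text{ for }i>1,\ h^1(G)\in\CC_{>0}\},\\
\cD_0&=\CC_0[-1],\\
\cD_-&=\{G : h^i(G)=0\text{ for }i<1,\ h^1(G)\in\CC_{<0}\}.
\end{align*}
Each of these is the extension closure of the shifted stable sheaves it contains.

\begin{prop}\label{prop:fibers}
The involution $\Theta\BD$ preserves $\cD_0$ and exchanges $\cD_+$ with $\cD_-$.
\end{prop}

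\begin{proof}
We have $\BC_x^\vee=\BC_x[-3]$. If $A$ is stable of dimension $1$, then
$A^\vee=A'[-2]$ with $A'$ stable and $\chi(A')=-\chi(A)$. So $\BD$ preserves $\cD_0$
and exchanges $\cD_+$ with $\cD_-$. It remains to see that $\Theta$ maps each of the
three categories into itself. For $\cD_0$ this is Lemma~\ref{lem:stable}(2). For the
other two we use Lemma~\ref{lem:stable}(1) and the triangle
\[
G\longrightarrow\Theta(G)\longrightarrow\pi^*R\pi_*G[1],
\]
whose last term has its cohomology sheaves in $\CC_0$.

If $G\in\cD_+$, then $R\pi_*G$ lies in degrees $\leq1$. The last term then lies in
degrees $\leq0$, so $\Theta(G)\in\cD_+$.

If $G\in\cD_-$, then $R\pi_*G$ lies in degrees $\geq2$. So $\Theta(G)$ lies in degrees
$\geq1$, and $h^1(\Theta(G))\in\CC_{\leq0}$. For stable $A\in\CC_0$ we have
$\Theta(A)\cong A$, and therefore
\[
\Hom\big(A,h^1(\Theta(G))\big)=\Hom(A[-1],\Theta(G))\cong\Hom(A[-1],G)=0 .
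\]
Hence $h^1(\Theta(G))\in\CC_{<0}$.
\end{proof}

\section{Pairs and wall-crossing}\label{sec:pairs}

\subsection{Pairs}
A \emph{torsion class} is a full subcategory $\CT\subset\Coh^{\leq1}(X)$ closed under
quotients and extensions. We need the three torsion classes
$\CC_\infty\subset\CC_{>0}\subset\CC_{\geq0}$. Up to a shift, the next definition is
that of \cite[Section 4]{BCR}.

\begin{defn}\label{def:pair}
A \emph{$\CT$-pair} is a complex $E$ in degrees $0$ and $1$ such that
\begin{enumerate}
\item $h^0(E)\cong\CI_Z$ for a subscheme $Z\subset X$ of dimension $\leq1$,
\item $h^1(E)\in\CT$,
\item $\Hom(A[-1],E)=0$ for all $A\in\CT$.
\end{enumerate}
Its class $(n,\beta)$ is the class of $[\CO_X]-[E]=[\CO_Z]+[h^1(E)]$.
\end{defn}

\begin{lemma}\label{lem:criterion}
Let $E$ be a complex which, away from finitely many fibers, is isomorphic to the ideal
sheaf of a subscheme of dimension $\leq1$. Then $E$ is a $\CC_{>0}$-pair if and only if
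\[
\Hom(\cD_+,E)=\Hom(E,\cD_-)=\Hom(E,\cD_0)=0,
\]
and $E$ is a $\CC_{\geq0}$-pair if and only if
\[
\Hom(\cD_+,E)=\Hom(E,\cD_-)=\Hom(\cD_0,E)=0.
\]
\end{lemma}

\begin{proof}
The sheaves $h^i(E)$ for $i\neq0$ and the torsion of $h^0(E)$ lie in $\CC$. By
considering the lowest cohomology sheaf, we see that $\Hom(\CC[-i],E)=0$ for all
$i\leq0$ if and only if $E$ lies in degrees $\geq0$ and $h^0(E)$ is torsion free. In
that case $h^0(E)$ is trivial outside a subset of codimension $2$, so its double dual
is $\CO_X$ and (1) holds. By considering the highest cohomology sheaf, we see that
$\Hom(E,\CC[-i])=0$ for all $i\geq2$ if and only if $E$ lies in degrees $\leq1$. Then
$\Hom(E,A[-1])=\Hom(h^1(E),A)$ for $A\in\CC$, so the remaining vanishings are exactly
(2) and (3).
\end{proof}

\subsection{The wall-crossing formula}
We recall the general formula, in the form given by Beentjes, Calabrese and Rennemo
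\cite{BCR}. It rests on work of Joyce and Song, Bridgeland, and Toda
\cite{JS,Br,T16}.

Let $\CT^\perp\subset\Coh^{\leq1}(X)$ consist of the sheaves with no non-zero subsheaf
in $\CT$. Call a torsion class $\CT$ \emph{admissible} if
\begin{itemize}
\item it contains the $0$-dimensional sheaves,
\item membership in $\CT$ and in $\CT^\perp$ are open conditions in flat families,
\item no non-zero sheaf in $\CT$ is numerically equivalent to a sheaf in $\CT^\perp$.
\end{itemize}
Let $\CM$ be the algebraic space of simple complexes on $X$ without negative
self-extensions \cite{Li}. For admissible $\CT$, the $\CT$-pairs of class $(n,\beta)$
form an open subspace of $\CM$ \cite[Proposition 4.6]{BCR}. When it is of finite type,
let $\sP^{\CT}_{n,\beta}$ be its Behrend weighted Euler characteristic, and put
$\sP^\CT=\sum\sP^\CT_{n,\beta}\,q^nv^\beta$. For $\CT=\CC_\infty$ the subspace is
$P_n(X,\beta)$, see \cite[Theorem 2.7]{PT} and \cite[Section 4]{BCR}. Thus
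$\sP^{\CC_\infty}=\sP$.

\begin{thm}[{\cite[Section 6]{BCR}}]\label{thm:wc}
Let $\CT\subset\CT'$ be admissible torsion classes, and let $\CW=\CT'\cap\CT^\perp$.
Assume for every class $(n,\beta)$ that
\begin{enumerate}
\item[(a)] the sheaves in $\CW$ of this class are bounded, and the class is a sum of
classes of non-zero sheaves in $\CW$ in only finitely many ways;
\item[(b)] the complexes of this class in degrees $0,1$ which satisfy (1) and (2) of
Definition~\ref{def:pair} for $\CT'$ are bounded.
\end{enumerate}
Then there are rational numbers $\mathsf N_{n,\beta}$, indexed by the classes of
non-zero sheaves in $\CW$, such that
\[
\sP^{\CT}=\exp\Big(\sum(-1)^{n-1}n\,\mathsf N_{n,\beta}\,q^nv^\beta\Big)\cdot\sP^{\CT'} .
\]
\end{thm}

In \cite{BCR} the formula is obtained by integrating the Hall algebra identity
$1_{\CT\text{-pairs}}=\exp(\operatorname{ad}\log1_\CW)\,1_{\CT'\text{-pairs}}$ term by
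term, and it is written with Poisson brackets. On a variety it takes the product form
above, because the Euler pairing of $A\in\CW$ with any pair is $\pm\chi(A)$. The
classes in \cite{BCR} are numerical, but the Hall product also respects the finer
grading by $\BZ\oplus H_2(X,\BZ)$ used here.

\subsection{Crossing to slope zero}
We abbreviate $\sP^{\CC_{>0}}$ and $\sP^{\CC_{\geq0}}$ to $\sP^{>0}$ and
$\sP^{\geq0}$.

\begin{prop}\label{prop:wc}
We have $\sP^{>0}=\sP^{\geq0}$. Moreover $\sP=w\cdot\sP^{>0}$ for an invertible series
$w$ which involves only classes with $\pi_*\beta=0$.
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:wc} to $\CC_{>0}\subset\CC_{\geq0}$ and to
$\CC_\infty\subset\CC_{>0}$. In the first case $\CW=\CC_0$, so every term of the
exponent has $n=0$ and vanishes. In the second case $\CW\subset\CC$. It remains to
check the hypotheses.

\emph{Admissibility.} For $\CC_\infty$ this is the openness of purity. Membership in
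$\CC$ is the numerical condition $\pi_*\beta=0$. A sheaf $A\in\CC$ lies outside
$\CC_{>0}$ exactly when it has a non-zero quotient with $\chi\leq0$. A sheaf
$A\in\Coh^{\leq1}(X)$ lies outside $\CC_{>0}^\perp$ exactly when it has a non-zero
subsheaf in $\CC$ with $\chi>0$; this also gives the third condition of admissibility.
Quotients of $A$ have $\chi\geq-\dim H^1(A)$ and subsheaves have
$\chi\leq\dim H^0(A)$. So in a family of finite type only finitely many Hilbert
polynomials are involved, and both properties are closed by properness of the Quot
scheme. For $\CC_{\geq0}$, exchange the strict and weak inequalities in the two
criteria.

\emph{Boundedness.} A stable factor of a sheaf in $\CC_{\geq0}$ has $\deg\geq0$ and
$\chi\geq0$, not both zero. Stable sheaves with fixed Hilbert polynomial are bounded
\cite[Theorem 3.3.7]{HL}. Hence the sheaves in $\CC_{\geq0}$ with $\deg$ and $\chi$
bounded above form a bounded family, and (a) follows. In (b), the degrees of $Z$ and
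$h^1(E)$ are at most $\deg\beta$, and
\[
n=\chi(\CO_Z)+\chi(h^1(E)).
\]
The first term is bounded below in terms of $\deg Z$, and the second is non-negative.
So both terms are bounded, and $E$ is an extension of members of two bounded families.
This also shows that $n$ is bounded below for fixed $\beta$.
\end{proof}

We denote the common series $\sP^{>0}=\sP^{\geq0}$ by
$\sL=\sum\sL_{n,\beta}\,q^nv^\beta$.

\section{The involution $\Phi_H$}\label{sec:phi}

\subsection{Overview}\label{sec:overview}
In this section $H$ is an effective class such that every divisor in $|H|$ is reduced.
We allow $H=0$, for which $h=1$. With the notation \eqref{eq:tilde}, we will prove the
following.

\begin{thm}\label{thm:L}
If $\pi_*\beta=H$, then $\sL_{n,\beta}=\sL_{\tilde n,\tilde\beta}$.
\end{thm}

We first derive the theorems of the introduction from it.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
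By Proposition~\ref{prop:wc} we have $\sP_{[H]}=w\,\sL_{[H]}$ and
$\sP_{[0]}=w\,\sL_{[0]}$, so
\[
\sP_{[H]}/\sP_{[0]}=\sL_{[H]}/\sL_{[0]} .
\]
Consider a pair of any of our three kinds with $\pi_*\beta=0$. Then $\CO_Z$ is a
quotient of the pullback of a sheaf of finite length, so $\CO_Z\in\CC_{\geq0}$ and
$n\geq0$. Theorem~\ref{thm:L} for $H=0$ changes the sign of $n$. Hence $\sL_{[0]}$ does
not involve $q$. Since \eqref{eq:tilde} commutes with adding a class in $\ker\pi_*$ to
$\beta$, the symmetry of $\sL_{[H]}$ passes to $\sL_{[H]}/\sL_{[0]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Integral fibers satisfy \eqref{eq:hyp}. A non-reduced divisor $2D_1+D_2$ has the
imprimitive summand $2D_1$, so all members of $|H|$ are reduced. Thus
Theorem~\ref{thm:general} applies, and we only have to match the series. Put $t=v^F$.
As the fibers are integral, $\sP_{[0]}=\PT_0(q,t)$.

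The restriction to $d\geq0$ in $\PT_H$ omits no effective class $\beta=\iota_*H+dF$.
Indeed, the divisor $\iota(S)-\pi^*K_S$ is trivial on $\iota(S)$ and has degree $d$ on
$\beta$, so it is enough that $-K_S$ be nef. Write $X$ in Weierstrass form
$y^2=x^3+ax+b$ with $a\in H^0(-4K_S)$ and $b\in H^0(-6K_S)$. If $K_S\cdot B>0$ for an
integral curve $B$, then $a$ and $b$ vanish on $B$. Since $X$ is non-singular at
$x=y=0$, the differential of $b$ vanishes nowhere on $B$. So $B$ is a connected
component of the divisor of $b$, and $B^2=-6K_S\cdot B$. This gives
$2p_a(B)-2=-5K_S\cdot B\leq-5$, which is impossible.

Consequently $\PT_H/\PT_0=\sum_{n,d}\sZ_{n,\iota_*H+dF}\,q^nt^d$. With
$\tilde d=d+n+h-1$ we have
\[
(q^{-1}t)^nt^d=q^{2(h-1)}t^{-(h-1)}\cdot q^{\tilde n}t^{\tilde d},
\]
so Theorem~\ref{thm:general} gives the transformation law for this quotient.

Finally, the substitution may be made in numerator and denominator separately. Put
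$u=q^{-1}t$, so that $q^nt^d=q^{n+d}u^d$. All terms of $\PT_H/\PT_0$ have
$d,\tilde d\geq0$, so it lies in $R=\BQ[[q,u]][q^{-1},u^{-1}]$. The series $\PT_0$ has
constant term $1$ and only terms with $n,d\geq0$, so it is a unit of $R$. The
substitution is the automorphism of $R$ which exchanges $q$ and $u$.
\end{proof}

\subsection{The transform away from finitely many fibers}
Put $M=\pi^*\CO_S(-H-K_S)$ and
\[
\Phi_H(E)=\Theta(E^\vee\otimes M).
\]
The twist by $M$ commutes with $\Theta$ and is inverted by $\BD$. Hence
$\Phi_H^2\cong(\Theta\BD)^2\cong\mathrm{id}$ by Lemma~\ref{lem:inv}. By
\eqref{eq:pullback}, $\Phi_H$ exchanges $\CO_X$ and $\pi^*\CO_S(-H)$.

\begin{lemma}\label{lem:generic}
Let $E$ be a $\CC_{>0}$-pair or a $\CC_{\geq0}$-pair with $\pi_*\beta=H$. Away from
finitely many fibers, $E$ and $\Phi_H(E)$ are both isomorphic to the ideal sheaf of the
same (possibly empty) curve.
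\end{lemma}

\begin{proof}
The divisor $D=\pi_*[Z]$ lies in $|H|$, so it is reduced. Therefore the components of
$Z$ which are not contracted by $\pi$ are generically reduced and map birationally
onto distinct components of $D$. Remove finitely many points of $S$ together with the
fibers over them. We may then assume that $E\cong\CI_C$, where $C$ is non-singular and
maps isomorphically onto $D$. We may also assume that the line bundle
$\CO_C^\vee[2]\otimes M$ on $C$ is trivial.

Let $W=\pi^{-1}(D)$, and let $J$ be the ideal sheaf of $C$ in $W$. The counit of
$\CO_C$ is the surjection $\CO_W\to\CO_C$, so $\Theta(\CO_C)\cong J[1]$ and
$\Phi_H(\CO_C)\cong J[-1]$. By Lemma~\ref{lem:inv} it follows that
$\Phi_H(J)\cong\CO_C[-1]$. Applying $\Phi_H$ to
\begin{equation}\label{eq:W}
0\to\pi^*\CO_S(-H)\to\CI_C\to J\to0
\end{equation}
we obtain an exact triangle
\[
\Phi_H(\CI_C)\longrightarrow\CO_X\xrightarrow{\ g\ }\CO_C .
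\]
If $g$ vanished on a component $C_1$ of $C$, then $\CO_{C_1}[-1]$ would be a proper
direct summand of $\Phi_H(\CI_C)$. Applying $\Phi_H$ again would decompose $\CI_C$,
which is torsion free of rank one. So $g$ has finitely many zeros, and away from the
fibers through them $\Phi_H(\CI_C)\cong\CI_C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:L}}
Let $E$ be a $\CC_{>0}$-pair or a $\CC_{\geq0}$-pair of class $(n,\beta)$ with
$\pi_*\beta=H$.

\medskip
\noindent\textbf{Step 1.} \emph{$\Phi_H(E)$ is a pair of the other kind.}

Tensoring with $M$ does not change a complex supported on finitely many fibers. By
Proposition~\ref{prop:fibers}, $\Phi_H$ therefore preserves $\cD_0$ and exchanges
$\cD_+$ with $\cD_-$. Being a contravariant equivalence, it exchanges the two lists of
vanishings in Lemma~\ref{lem:criterion}. That lemma applies to both $E$ and
$\Phi_H(E)$ by Lemma~\ref{lem:generic}.

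\medskip
\noindent\textbf{Step 2.} \emph{$\Phi_H(E)$ has class $(\tilde n,\tilde\beta)$.}

In $K(X)$ put $a=([\CO_X]-[E])^\vee\otimes M$. Its class is
$\big(-n-H\cdot(H+K_S),\,\beta\big)=(\tilde n,\beta)$. The element
\[
z=R\pi_*a-[\CO_S]+[\CO_S(-H)]\in K(S)
\]
has rank zero and trivial determinant, so it is a combination of points. By
Riemann--Roch its degree is $\chi(z)=\tilde n+h-1=-(n+h-1)$. From \eqref{eq:twist} and
\eqref{eq:pullback} we get
\[
[\Phi_H(E)]=[\pi^*\CO_S(-H)]-a+\pi^*R\pi_*a=[\CO_X]-(a-\pi^*z).
\]
Since $\CO_{X_s}$ has class $(0,F)$, the class of $a-\pi^*z$ is
$(\tilde n,\tilde\beta)$.

\medskip
\noindent\textbf{Step 3.} \emph{Conclusion.}

Derived duals and Fourier--Mukai equivalences act invertibly on families of perfect
complexes and commute with base change. Hence $\Phi_H$ induces an automorphism of
$\CM$, and so preserves its Behrend function. By Steps 1 and 2 and
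$\Phi_H^2\cong\mathrm{id}$, this automorphism maps the open subspace of
$\CC_{>0}$-pairs of class $(n,\beta)$ onto that of $\CC_{\geq0}$-pairs of class
$(\tilde n,\tilde\beta)$. With Proposition~\ref{prop:wc} we conclude that
\[
\sL_{n,\beta}=\sP^{>0}_{n,\beta}=\sP^{\geq0}_{\tilde n,\tilde\beta}
=\sL_{\tilde n,\tilde\beta},
\]
as required. \qed

\end{document}
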